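# Pairs of sets with bounded sumset: arbitrary sizes and a phase transition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $a\le b$ and $s=a+b$. Let $\mathcal F$ be the family of pairs $A,B\subset[n]$ with $|A|=a$, $|B|=b$ and $|A+B|\le m$, and let $N=|\mathcal F|$. All parameters depend on $n\to\infty$, and logarithms are natural. We always assume
$$s\le m\le sn/b .$$
The upper bound says that a progression of length $bm/s$ fits in $[n]$. Some such condition is needed: if $m=2n$, every pair lies in $\mathcal F$.

Call $(A,B)$ **$(M,\varepsilon)$-structured** if there are arithmetic progressions $P,Q$ with the same difference such that
$$|P|\le aM/s,\qquad |Q|\le bM/s,\qquad |A\setminus P|+|B\setminus Q|\le\varepsilon a .$$
Call it **$(M,\varepsilon)$-spread** if every progression $I$ contains at most $s|I|/M+\varepsilon a$ elements of each of $A$ and $B$.

### Previous results

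Campos, Coulson, Serra and Wötzel [5] proved that almost all pairs are $((1+o(1))m,o(1))$-structured, and that $N=e^{o(a)}\binom ms$, provided $b=O(a)$ and $m=o(a^2/\log^3n)$. They left open whether a structure theorem holds when $a$ is much smaller than $b$, and whether it holds for all $m=o(a^2)$. The best subsequent result I know, due to Liu, Mattos and Szabó [11], requires
$$b=O(a),\qquad m=o(a^2/\log^2 n).$$

For a single $a$-set with $|A+A|\le m$, Alon, Balogh, Morris and Samotij [1] conjectured the bound $e^{o(a)}\binom{m/2}{a}$. After work of Green and Morris [9] and Campos [3], this and the corresponding structure theorem were proved in [11] for $m=o(a^2/\log^2n)$. A construction of Morris (see [3]) shows that the bound can fail once $m\gg a^2/\log n$. Campos, Dahia and Marciano [6] determined the count for $m\le a^{1+\alpha}$, with $\alpha>0$ small. Finer structure is known when $m=O(a)$ [4].

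### New results

The first theorem removes the condition $b=O(a)$ and gains a further logarithm. Its errors are measured against the smaller set.

**Theorem 1.** *Suppose $m=o(ab/\log n)$. For each fixed $\varepsilon>0$, all but an $e^{-\Omega(a)}$ proportion of $\mathcal F$ is $(m,\varepsilon)$-structured. If also $m\ge(1+\Omega(1))s$, then $N=e^{o(a)}\binom ms$.*

For comparable sizes we go beyond this range. Put
$$\Lambda=\log\frac{4n}m,\qquad m_*=\min\Big\{m,\frac{as}\Lambda\Big\},\qquad \kappa(t)=\min_{i,j\ge0,\ i+j=t}\big(ab-(a-i)(b-j)\big).$$
Let $t_*$ be the largest integer $t\le a$ with $\kappa(t)\le m-m_*$.

**Theorem 2.** *Suppose $b=O(a)$, $a\ge\log^3n$, $a^{3/2}\le m=o(a^2)$ and $m\le a^{2+o(1)}/\log n$. Suppose also that $m=o\big(a^2\sqrt{\log a/\log n}\big)$ or $b-a\ge 2m/a$. Then*
$$N=e^{o(a)}\,m_*^{\,s-t_*}n^{t_*}/s! .$$
*For each fixed $\varepsilon>0$, all but an $e^{-\Omega(a)}$ proportion of $\mathcal F$ is $(m_*,\varepsilon)$-structured and $(m_*,\varepsilon)$-spread.*

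Since $m_*\le m$, the two theorems give the following answer to the second question of [5].

**Corollary.** *Let $b=O(a)$ and fix $c>0$. If $a\ge n^c$, then almost all pairs are $(m,o(1))$-structured for every $m=o(a^2)$. The same holds if $\log n=a^{o(1)}$ and $b\ge(1+c)a$.*

Theorem 2 exhibits a phase transition at $m=as/\Lambda$, where the progressions stop growing. If $m\sim y\,as/\Lambda$ with $y>1$ fixed, it gives $N=\binom ms e^{(y-1-\log y+o(1))s}$. Thus the count in Theorem 1 becomes false if $o(ab/\log n)$ is replaced by $O(ab/\log n)$.

We also close the logarithmic gap in the conjecture of [1].

**Theorem 3.** *Suppose $2a\le m\le2n$ and $m=o(a^2/\log n)$. There are $e^{o(a)}\binom{\lfloor m/2\rfloor}{a}$ sets $A\subset[n]$ with $|A|=a$ and $|A+A|\le m$. Almost all of them have all but $o(a)$ elements in a progression of length at most $m/2$.*

We treat only the integers, and we do not settle the range $m=o(a^2)$ outside the hypotheses of Theorems 1 and 2.

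## 2. Tools and stability

For finite $C,F\subset\mathbb Z$, write
$$\tau=\tau(C,F)=|F|-|C|,\qquad \phi(x)=|(x+C)\setminus F| .$$
We write $C_p$ for a random subset of $C$ containing each element independently with probability $p$. Besides the inequalities of Chernoff, Hoeffding and Efron–Stein, we use four known results.

**Pollard [12].** Let $r(y)$ count the representations of $y$ in $U+C$. For $1\le j\le\min(|U|,|C|)$ we have $\sum_y\min(j,r(y))\ge j(|U|+|C|-j)$. Hence, if $\phi\le u$ on $U$, then
$$\tau\ge(1-u/j)|U|-j.\tag{1}$$

**Ruzsa [13].** If $X,Y$ are finite subsets of a real vector space, $|X|\le|Y|$, and $X+Y$ has affine dimension $k$, then $|X+Y|\ge|Y|+\sum_{i=1}^{|X|-1}\min(k,|Y|-i)$.

**Robust $3k-4$ theorem** (a special case of [5, Theorem 3.3]). Let $|U|,|C|=\Theta(\ell)$ with $\ell\to\infty$. Suppose all but $o(\ell^2)$ pairs in $U\times C$ have their sum in a set of size at most $|U|+|C|+o(\ell)$. Then $|U\triangle P|=o(\ell)$ for some progression $P$.

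**Janson [10, Theorem 2.18].** A $p$-random vertex set in a graph $H$ is independent with probability at most $\exp(-\mu^2/(\mu+p^3J))$. Here $\mu=p^2e(H)$, and $J$ counts ordered pairs of distinct edges sharing a vertex.

We also use the following **greedy step**. Suppose $|X+B|\le u$ and $0<\varepsilon\le1/2$. Starting from $Y=\emptyset$, add elements of $B$ to $Y$ as long as one enlarges $X+Y$ by more than $\varepsilon|X|$. At the end $|Y|\le u/(\varepsilon|X|)$ and
$$B\subset C_\varepsilon(X,Y):=\{v:|(X+v)\setminus(X+Y)|\le\varepsilon|X|\}.$$
Double counting gives $|C_\varepsilon(X,Y)|\le2u$.

Our stability lemma needs no upper bound on $|C|$.

**Lemma 4.** *For every $\varepsilon>0$ there is $\gamma>0$ with the following property. Suppose $\ell\ge1/\gamma$, $\big||U|-\ell\big|\le\gamma\ell$, $|C|\ge\ell/2$, $\tau\le(1+\gamma)\ell$, and $\phi\le\gamma\ell$ on $U$. Then there are progressions $P,Q$ with the same difference such that $|U\triangle P|+|C\triangle Q|\le\varepsilon\ell$.*

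*Proof.* It suffices to consider a sequence with $\gamma\to0$ and obtain error $o(\ell)$.

*Finding $P$.* If $|C|\le4\ell$, apply the robust $3k-4$ theorem. Otherwise we use submodularity, as in Tao [14]. Take distinct $x,x'\in U$. Then
$$|(C+x)\setminus(C+x')|\le\tau+\phi(x)+\phi(x')\le2\ell.$$
So $|C\cap(C+j(x-x'))|$ moves from $|C|$ to $0$ in steps of at most $2\ell$ as $j$ grows. Hence some $C'=C\cap(C+h)$ has size in $[2\ell,4\ell]$.

Put $F'=F\cap(F+h)$, and let $C'',F''$ be the corresponding unions. Both new pairs have $\phi\le2\gamma\ell$ on $U$, and their values of $\tau$ sum to $2\tau(C,F)$. By (1), $\tau(C'',F'')\ge(1-o(1))\ell$, so $\tau(C',F')\le(1+o(1))\ell$. The robust theorem applied to $U,C'$ gives $|U\triangle P|=o(\ell)$.

*Finding $Q$.* Let $g$ be the difference of $P$. Choose $\delta\to0$ with $\delta\ell\in\mathbb N$, $|U\triangle P|\le\delta^2\ell$ and $\gamma\le\delta^3$. Partition $\mathbb Z$ into blocks, each a progression of difference $g$ and length $\delta\ell$. Let $C^*$ be the union of the blocks containing at least $2\delta^2\ell$ elements of $C$, and let $D=C\setminus C^*$. Let $P_i$ be $P$ with $i\delta\ell$ terms removed from each end.

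If $y\in C^*+P_1$, then $y-P$ contains a block of $C^*$, so $y$ has at least $\delta^2\ell$ representations in $U+C$. Therefore $F^*=F\cup(C^*+P_1)$ has size $|F|+o(\ell)$.

Any block meeting $y-P_2$ lies in $y-P_1$, so
$$|(y-P_2)\cap D|\le2\delta\,|(y-P_1)\setminus C^*|.$$
Summing over $y\in F^*$ gives
$$|U\cap P_2|(|D|-\gamma\ell)\le2\delta|P_1|(|F^*|-|C^*|)\le2\delta|P_1|(2\ell+|D|).$$
Thus $|D|=o(\ell)$, and
$$|C^*|+|P_1|-1\le|C^*+P_1|\le|C|+\ell+o(\ell)\le|C^*|+\ell+o(\ell).$$
In particular $|C\triangle C^*|=o(\ell)$. Each residue class modulo $g$ that meets $C^*$ contributes $|P_1|-1$ to $|C^*+P_1|-|C^*|$. Each gap of $j$ terms within a class contributes a further $\min(j,|P_1|-1)$. So there is only one class, and its gaps have total length $o(\ell)$. Filling them gives $Q$. ∎

## 3. Coarse counting and Theorem 3

Part (a) below uses Freiman dimension in the spirit of Green [8]. Part (b) uses random sampling of Fourier coefficients, as in [2].

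**Lemma 5.** *Fix $0<\varepsilon\le1/8$. Let $r$ be large, $r\le r'=O(r)$ and $r\le u\le r^2/4$. Consider pairs $A_1,A_2\subset[-n,n]$ of sizes $r,r'$ with $|A_1+A_2|\le u$. Put*
$$D=u/r+(2u/r-r'+r)_+^2/r+2=O(u/r).$$

*(a) Each pair can be assigned sets $C_i\supset A_i$ with $|C_i|\le2u$, so that at most $(2n+1)^Dr^{O(\sqrt u)}$ pairs $(C_1,C_2)$ occur.*

*(b) If $r\ge\log^3n$, the assignment can be made so that either some $|C_i|\le ur^{-1/4}$, or there are $U_1,U_2\in\mathcal U$ with $|A_i\setminus U_i|\le4\varepsilon|A_i|$. Here $\mathcal U$ is a fixed family of $e^{O(r^{11/12})}$ sets of size at most $4u$, independent of $\varepsilon$.*

*Proof.* (a) Take $X_i\subset A_i$ of size $\lceil\sqrt u\rceil$. The greedy step gives $Y_i\subset A_i$ and sets $C_1=C_\varepsilon(X_2,Y_1)$, $C_2=C_\varepsilon(X_1,Y_2)$. Let $z\in\mathbb Z^h$ list $X_1\cup Y_1$ followed by $X_2\cup Y_2$, so $h=O(\sqrt u)$. Up to a factor $e^{O(h)}$, it suffices to count the vectors $z$.

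Each $v\in A_i$ equals $L_{i,v}(z)$ for a linear form $L_{i,v}(w)=w_\alpha+w_\beta-w_\gamma$. For listed elements we take the corresponding coordinate form. Let $E\subset\mathbb R^h$ be the subspace defined by
$$L_{1,x}+L_{2,v}=L_{1,x'}+L_{2,v'}\qquad\text{whenever }x+v=x'+v'.$$
Then $z\in E$. At most $h$ of these equations define $E$, so there are $h^{O(h)}$ possibilities for $E$.

The restrictions of the forms $L_{i,v}$ to $E$ give two sets in the dual space $E^*$. They have sizes $r,r'$, as we see by evaluating at $z$, and together they span $E^*$. Their sumset has size at most $u$ and affine dimension $k\ge\dim E-2$. Since $u\le r^2/4$, Ruzsa's inequality forces $k<r$, and then gives
$$u\ge kr-\tfrac12(k-r'+r)_+^2\ge kr/2.$$
Hence $\dim E\le D$. A point of $E$ is determined by $\dim E$ suitable coordinates, which proves (a).

(b) Let $S=A_1+A_2$. Since $\sqrt u\gg\log n$, Hoeffding's inequality lets us choose $X_i$ so that, for every $v$, the densities of $S$ in $X_i+v$ and in $A_i+v$ differ by at most $\varepsilon$. Then each $v\in C_2$ satisfies $|(A_1+v)\cap S|\ge(1-2\varepsilon)|A_1|$. Consequently
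$$f(x)=|(x+C_2)\cap S|/|C_2|$$
is at least $1/2$ for all but $4\varepsilon|A_1|$ elements of $A_1$.

Suppose $|C_2|>ur^{-1/4}$. As $C_2\subset[-3n,3n]$, we may compute $f$ on $[-n,n]$ modulo $10n$. By Cauchy–Schwarz and Parseval, its Fourier coefficients have $\ell^1$-norm at most $\sqrt{|S|/|C_2|}\le r^{1/8}$.

Sample $O(r^{1/4}\log n)$ characters with probabilities proportional to the absolute values of these coefficients. By Hoeffding's inequality, some linear combination of this many characters is uniformly within $1/16$ of $f$. Rounding its coefficients and taking the real part gives $\tilde f$ with $\|f-\tilde f\|_\infty\le1/8$. The number of possible $\tilde f$ is $\exp(O(r^{1/4}\log^2n))\le e^{O(r^{11/12})}$.

Take $U_1=\{x\in[-n,n]:\tilde f(x)\ge3/8\}$. It contains every $x\in[-n,n]$ with $f(x)\ge1/2$. Since $f\ge1/4$ on $U_1$ and $\sum f=|S|$, we have $|U_1|\le4u$. Define $U_2$ symmetrically. ∎

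Conlon, Fox, Pham and Yepremyan [7] proved a bound like the next one in every finite group, with an extra factor $n^{O(\log r)}$ that we need to avoid.

**Lemma 6.** *Let $r$ be large, $r\le r'\le3r$ and $u\ge r$. There are at most $n^{O(u/r)}(O(u/r))^{r+r'}$ pairs $A_1,A_2\subset[-n,n]$ of sizes $r,r'$ with $|A_1+A_2|\le u$. At most $n^{O(u/r)}(O(u/r))^{r}$ of them have $A_2=\pm A_1$.*

*Proof.* Let $c>0$ be a small constant. If $u\ge cr^2$ the bounds are trivial. Otherwise apply Lemma 5 with $\varepsilon=1/8$.

If $\sqrt u\log r\le r+(u/r)\log n$, both bounds follow from (a) by choosing subsets of the $C_i$. If not, then $u\log^2r>r\cdot(u/r)\log n$. So $\log n<\log^2r$, and (b) applies.

When some $|C_i|\le ur^{-1/4}$, choosing $A_i\subset C_i$ saves a factor $r^{-r/4}$. This absorbs $r^{O(\sqrt u)}$ if $c$ is small.

In the remaining case, choose $U_1$ and a set $X\subset A_1\cap U_1$ of size $\lceil r/2\rceil$. By the greedy step, $O(u/r)$ further integers determine a superset of $A_2$ of size at most $2u$. If $A_2=\pm A_1$, choose $A_1\setminus X$ from this set or its negative. Otherwise choose $A_2$, apply the greedy step with $A_2$ in place of $X$, and choose $A_1\setminus X$ from the resulting set. ∎

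The next lemma is a graph container argument related to those in [11].

**Lemma 7.** *Let $0<\theta<1$, $|A+B|\le M$ and $|A|,|B|\ge\sqrt M$. There are $R\subset A$ and $R'\subset B$ of size $O(\sqrt M/\theta)$, and sets $U,C,F$, such that*
$$A\setminus R\subset U,\quad B\subset C,\quad |U|,|C|\le2M,\quad|F|\le M,\quad \phi<\theta M\text{ on }U.$$
*Given $R,R'$, there are $e^{O(\sqrt M/\theta^2)}$ possibilities for $(U,C,F)$.*

*Proof.* Let $d=\lceil\sqrt M\rceil$. Two greedy steps, starting from $d$-subsets of $B$ and $A$, give $U_0\supset A$ and $C\supset B$ of size at most $2M$. Put $F=\emptyset$.

While some $d$-set $X\subset A$ has $\phi\ge\theta M$ throughout, perform the following round. Add sets $X+v$ with $v\in B$ to $F$, as long as one of them adds more than $\theta d/4$ points. Then delete from $C$ every $v$ with $|(X+v)\setminus F|>\theta d/4$.

A round reduces $\sum_{x\in X}\phi(x)$ from at least $\theta dM$ to at most $\theta dM/2$. It therefore increases $\tau$ by at least $\theta M/2$. As $-2M\le\tau\le M$, there are at most $6/\theta$ rounds. At most $4M/(\theta d)$ sets $X+v$ are added in total.

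Finally put $U=\{x\in U_0:\phi(x)<\theta M\}$, so $|A\setminus U|<d$. Let $R,R'$ consist of all elements of $A,B$ used, with $A\setminus U$ added to $R$. The output is determined by $O(1/\theta)$ subsets of $R$ and $R'$. ∎

By (1), if $\theta\to0$, $M\to\infty$ and $|U|,|C|=\Omega(M)$, then
$$|U|+|C|\le(1+o(1))M.\tag{2}$$

**Proof of Theorem 3.** Put $\ell=\lfloor m/2\rfloor$. Subsets of $[\ell]$ give the lower bound.

Let $\theta=(m\log n/a^2)^{1/6}$ and $r=\lceil\theta a\rceil$. Apply Lemma 7 to $(A,A)$ with $M=m$, and enlarge $R\cup R'$ to an $r$-set $R^+\subset A$. By Lemma 6, there are at most $e^{o(a)}(m/a)^r$ possibilities for $(R^+,U,C,F)$.

We have $A\setminus R^+\subset U\cap C$, and (2) implies $|U\cap C|\le(1+o(1))\ell$. By Stirling's formula, the number of sets $A$ is at most
$$e^{o(a)}(m/a)^r\binom{(1+o(1))\ell}{a-r}= e^{o(a)}\binom\ell a .$$

Fix $\varepsilon>0$, and then a small $\gamma>0$. The cases with $|U\cap C|\le(1-\gamma)\ell$ contribute an $e^{-\Omega(a)}$ proportion. In the other cases, (2) and Lemma 4 give, after trimming, a progression $P$ with $|P|\le\ell$ and $|U\setminus P|\le\varepsilon\ell$. By Hoeffding's inequality, only an $e^{-\Omega(a)}$ proportion of the $(a-r)$-subsets of $U\cap C$ have $2\varepsilon a$ or more elements outside $P$. ∎

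## 4. Proof of Theorem 1

### 4.1 Weights

Put
$$p=\frac s{m+1},\quad q=1-p,\quad\lambda=\frac pq,\quad\ell=\frac ap,\quad k=\lceil1/p\rceil,\quad L=\ell\log\frac1q\ge a.$$
The hypothesis says that $k\log n=o(a)$. Passing to subsequences, we may assume that $p$ converges. Then $L=O(a)$ unless $p\to1$.

Give a pair the weight $w(A,B)=\lambda^sq^{|A+B|}$, which is at least $w_0=\lambda^sq^m$. Subsets of intervals of lengths $\ell_1=\lfloor am/s\rfloor$ and $\ell_2=m-\ell_1$ show that
$$Nw_0\ge\Pr(\mathrm{Bin}(\ell_1,p)=a)\Pr(\mathrm{Bin}(\ell_2,p)=b)\ge n^{-O(1)}.\tag{3}$$
Indeed, $a$ and $b$ are within $O(1)$ of the respective modes, and $p,q\ge1/(2n+1)$. So a subfamily of total weight $e^{-\Omega(L)}$ is an $e^{-\Omega(a)}$ proportion of $\mathcal F$. We call such a subfamily *negligible*.

Write $S=A+B$. A *container* for $(A,B)$ is a pair $(C,F)$ with $B\subset C\subset[n]$ and $F\subset S$. For $X\subset A$, let $H_X$ be the bipartite graph joining $v\in C$ to $y\in[2n]\setminus F$ when $y-v\in X$. Its degrees are at most $|X|$, and
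$$e(H_X)=\sum_{x\in X}\phi(x)\ge-|X|\tau.$$

**Lemma 8.** *Fix $A$, $R'$ and $(C,F)$. Let $Z=\sum_B\lambda^{|B\setminus R'|}q^{|A+B|}$, summed over any family of sets $B\supset R'$ for which $(C,F)$ is a container.*

*(i) If $|A+B|\ge|C|+T$ throughout the family, then $Z\le q^T$.*

*(ii) If $X\subset A$ and all degrees in $H_X$ are at most $\Delta$, where $\Delta\ge1/p$, then $Z\le q^{\tau+e(H_X)/(6\Delta)}$.*

*Proof.* We have $\lambda^{|B\setminus R'|}=q^{-|C|}\Pr(C_p=B\setminus R')$. This gives (i), and also
$$Z\le q^\tau\,\mathbb E\,q^{|(X+C_p)\setminus F|}.$$
The expectation is the probability that a $p$-random vertex set of $H_X$ is independent.

If $p\le1/2$, Janson's inequality bounds it by $\exp(-p\,e(H_X)/(3\Delta))$, and $e^{-2p}\le q$. If $p>1/2$, take a matching of size at least $e(H_X)/\Delta$, which exists by König's theorem, and use $1-p^2\le q^{1/3}$. ∎

### 4.2 Constructing containers

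**Lemma 9.** *Given $X$, $(C,F)$, $\Delta$ and $T$, there is a family of $n^{O(1+T/\Delta)}$ pairs with the following property. If $X\subset A$ and $(C,F)$ is a container for $(A,B)$, then the family includes a container obtained by deleting vertices of $H_X$, for which either $\tau$ has increased by at least $T$ or all degrees in $H_X$ are at most $\Delta$.*

*Proof.* This is the Kleitman–Winston algorithm. Deleting a vertex means removing it from $C$ or adding it to $F$, which increases $\tau$ by one. The set $I=B\sqcup([2n]\setminus S)$ is independent.

Take the first vertex of degree greater than $\Delta$. If it lies in $I$, record it and delete its neighbours; otherwise delete it. Repeat until one of the stated conditions holds. No vertex of $I$ is deleted. At most $1+T/\Delta$ vertices are recorded, and they determine the output. ∎

Put $\|g\|=|S\triangle(S+g)|$. This function is symmetric and subadditive. The next lemma provides a first container at a cost that does not grow with $b$.

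**Lemma 10.** *Given $X\subset[n]$ of size $d\ge2$ and $t\ge d$, there is a family of $n^{O(t/d)}$ pairs with the following property. If $X\subset A$ and $\|g\|\le t$ for all $g\in X-X$, then the family includes a container for $(A,B)$ with $|S|-|C|\ge t$ or $\tau\ge-42t$.*

*Proof.* Work in $G=\mathbb Z/n'\mathbb Z$, where $n'\in(2n,4n)$ is prime. This does not increase $\|g\|$.

Choose a maximal $Y\subset G$ whose translates $y+X$ are disjoint. Then $|Y|\le n'/d$, and there is a map $\pi:G\to Y$ that fixes $Y$ and has $y-\pi(y)\in X-X$. Fix a nonzero $g_0\in X-X$. Since $g_0$ generates $G$, the edges $\{\pi(y),\pi(y+g_0)\}$ connect $Y$. Fix a spanning tree of these edges. All these choices depend only on $X$, and each tree edge $yy'$ has $\|y-y'\|\le3t$.

Take $h\in G$ uniformly at random. The expected number of tree edges with $1_S(y+h)\ne1_S(y'+h)$ is at most $3t/d$. The set
$$S_0=\{y+h:\ \pi(y)+h\in S\}$$
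satisfies $\mathbb E|S_0\triangle S|\le t$. So for some $h$, at most $9t/d$ tree edges are of this kind and $|S_0\triangle S|\le3t$. These edges, $h$ and one bit determine $S_0$. Hence there are $n^{O(t/d)}$ possibilities for $S_0$.

We now make two corrections in the manner of Sapozhenko. First, while some $v\in B$ has $|(v+X)\setminus S_0|>d/2$, add $v+X$ to $S_0$. This takes at most $6t/d$ steps and preserves $|S_0\triangle S|\le3t$. Afterwards
$$C_0=\{v:|(v+X)\cap S_0|\ge d/2\}\supset B.$$
For any $x_0\in X$, each set $S_0-x$ with $x\in X$ differs from $S-x_0$ in at most $4t$ points. Since $C_0$ is the majority vote of these sets, $|C_0\triangle(S-x_0)|\le8t$.

Second, start with $C=C_0$. While $|C_0\setminus C|<9t$ and some $y\notin S$ has $|(y-X)\cap C|\ge d/2$, delete $y-X$ from $C$. This takes $O(t/d)$ steps and deletes no element of $B$.

If at the end $|C_0\setminus C|\ge9t$, then $|C|\le|S|-t$, and we take $F=\emptyset$. Otherwise
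$$F=\{y:|(y-X)\cap C|\ge d/2\}\subset S.$$
This is the majority vote of the sets $C+x$, each of which differs from $S$ in at most $17t$ points. So $|F|\ge|S|-34t$, while $|C|\le|S|+8t$. In both cases, finally replace $C$ by $C\cap[n]$. ∎

### 4.3 Most differences of $A$ are almost periods of $S$

Let $t(A,B)$ be the least integer $t\ge\ell$ for which some $A_1\subset A$ of size $a-k$ has $\|g\|\le t$ on $A_1-A_1$. Fix such an $A_1$ for each pair.

Suppose $t(A,B)\le t$, and let $R\subset A_1$ have size $r$, with $r$ large. We associate to $R$ a set $R'\subset B$.

* If $t>|S|$, take any $R'\subset B$ of size $\lfloor r/2\rfloor$. Then $|R+R'|\le t$.
* If $t\le|S|$, take $R'=\emptyset$. Let $j=\lfloor|S|/t\rfloor$. Every $g$ in the $j$-fold sumset of $R-R$ has $|S\cap(S+g)|\ge|S|/2$, and there are at most $2|S|$ such $g$. So $j(|R-R|-1)\le2|S|$, whence $|R-R|\le5t$.

Summing over all possible $(R,R')$ and using Lemma 6 gives
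$$\sum\lambda^{|R|+|R'|}\le n^{O(t/r)}\big(O(pt/(qr))\big)^{2r}.\tag{4}$$
Specifying $A\setminus A_1$ costs a further factor $(n\lambda)^k\le n^{O(k)}$. Take $R=A_1$ and write $\xi=t/\ell$. The possible triples $(A,A_1,R')$ then satisfy
$$\sum\lambda^{a+|R'|}\le\exp\big(O(L\log2\xi)+o(\xi L)\big).\tag{5}$$

**Claim.** *For a sufficiently large constant $c_0$, the pairs with $t(A,B)>c_0\ell$ are negligible.*

Fix $t=t(A,B)$ and a triple $(A,A_1,R')$, and let $d=|A_1|$. Apply Lemma 10 with $X=A_1$. If $|S|-|C|<t$, also apply Lemma 9 with $\Delta=d/12$ and $T=43t$. We obtain one of $n^{O(t/a)}=e^{o(\xi L)}$ containers. Either $|S|-|C|\ge t$, or $H_{A_1}$ has degrees at most $d/12$.

Fix this container. The sets $B$ with $|S|-|C|\ge t/4$ have $Z\le q^{t/4}$. For the others, the degree bound holds, and Lemma 8(ii) gives
$$Z\le q^{\tau+2e(H_{A_1})/d}\le q^{-\tau}.$$
Moreover, at least $k$ elements $x\in A$ satisfy
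$$t/2\le|(S-x)\triangle C|=|S|-|C|+2|(x+C)\setminus S|,$$
since otherwise the triangle inequality would contradict the minimality of $t$. These elements have $\phi(x)\ge t/8$. Applying Lemma 8(ii) to $k$ of them, with $\Delta=k$, gives $Z\le q^{\tau+t/48}$.

The geometric mean of the last two bounds on $Z$ is $q^{t/96}=e^{-\xi L/96}$. This dominates (5) when $\xi>c_0$. Summing over the $O(n)$ values of $t$ proves the claim.

### 4.4 Refining the container

From now on $t(A,B)\le c_0\ell$, so the sum in (5) is at most $e^{O(L)}$. Put
$$\theta=(k\log n/a)^{1/20},\quad T=\ell/\theta,\quad d=\lceil\theta^6a\rceil,\quad\Delta=\theta^6d\ge k.$$
Apply Lemma 10, with $T$ in place of $t$, to the set $X$ of the $d$ smallest elements of $A_1$. Then repeat the following steps.

1. If $|S|-|C|\ge T$, stop.
2. If fewer than $d$ elements of $A$ have $\phi\ge\theta^4\ell$, stop.
3. Let $X$ be the $d$ smallest such elements. Apply Lemma 9 with degree bound $\Delta$ and target $\theta^4\ell/2$. If $\tau$ increases by less than this target, stop.

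Whenever step 3 begins, $-42T\le\tau<T$. So there are $O(\theta^{-5})$ rounds. Given either $(A,A_1)$ or the sequence of sets $X$, the number of possible outputs is $n^{O(k\theta^{-13})}=e^{o(a)}$. By (5), each of the following cases is therefore negligible.

* *We stop at step 1.* Then $Z\le q^T=e^{-L/\theta}$.
* *We stop at step 3.* Then $H_X$ retains at least $d\theta^4\ell/2$ edges and has degrees at most $\Delta$. So $Z\le q^{-42T+\ell/(12\theta^2)}\le q^T$.
* *We stop with $|C|\le\theta\ell$.* Since $|C|\ge a$, we have $p\le\theta$ and $L\le2a$. Also $Z\le q^{-|C|}\Pr(|C_p|\ge a/2)\le e^{o(a)}(2e\theta)^{a/2}$.

For each remaining pair, put $U=\{x\in[n]:\phi(x)<\theta^4\ell\}$. Then $|A\setminus U|<d$, and
$$\tau\ge|U|-o(\ell).\tag{6}$$
To see (6), let $j=\lceil\theta^2\ell\rceil$. If $|U|\ge j$, then (1) gives $T>\tau\ge(1-\theta^2)|U|-j$, and hence $\theta^2|U|=o(\ell)$. If $|U|<j$, use $\tau\ge-\phi(x)$ for any $x\in U$.

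### 4.5 Conclusion

We now count the remaining pairs again, this time specifying only $o(a)$ elements in advance. Choose $R\subset A_1$ of size $r=\lceil\sqrt\theta a\rceil$ so that $R^+=R\cup(A\setminus A_1)$ contains $A\setminus U$ and every set $X$ used. Associate $R'$ to $R$ as in §4.3. Call $(R^+,R',C,F)$ the *class* of the pair. It determines $U$.

Given $R^+$, there are $\binom{r+k}{d}^{O(\theta^{-5})}=e^{o(a)}$ sequences of sets $X$. So (4) gives
$$\sum_{\text{classes}}\lambda^{|R^+|+|R'|}\le e^{o(L)}.$$
Within a class,
$$w(A,B)\le\lambda^{|R^+|+|R'|}\,q^{\tau-|U|}\,\Pr(U_p=A\setminus R^+)\,\Pr(C_p=B\setminus R').\tag{7}$$
By (6), the total weight of $\mathcal F$ is at most $e^{o(L)}$. Also $\binom msw_0=\Pr(\mathrm{Bin}(m,p)=s)$ lies between $n^{-O(1)}$ and $1$. Together with (3), this gives $N=e^{o(L)}\binom ms$, which proves the counting statement.

For the structure, fix $\varepsilon>0$, and take $\gamma\le\varepsilon/1000$ from Lemma 4 applied with $\varepsilon/1000$. By (7), the classes with $\tau>|U|+\gamma\ell/2$ are negligible.

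So are those with $|C|<\ell/2$ or $\big||U|-\ell\big|>\gamma\ell/2$. If $p\not\to1$, this follows from (6), (7) and Chernoff's bound. If $p\to1$, then $\ell\sim a$, so such a class must have $|U|>(1+\gamma/2)\ell$. In that case
$$\Pr(|U_p|\le a)\le2^{|U|}q^{|U|-\ell}\le e^{-\Omega(L)}.$$

In every other class, Lemma 4 gives progressions $P,Q$. Here $|U|\le(1+\gamma)\ell$ and $|C|\le m-\tau\le m-(1-\gamma)\ell$. So we can trim $P,Q$ to lengths at most $am/s$ and $bm/s$ while keeping
$$|U\setminus P|+|C\setminus Q|\le\varepsilon\ell/100.$$
Independent sets $U_p,C_p$ contain at least $\varepsilon a/2$ of these points with probability at most $2^{-\varepsilon a/2}$, and with probability zero if $p>1/2$. By (7), the pairs that are not $(m,\varepsilon)$-structured are negligible. ∎

## 5. Proof of Theorem 2

We separate each pair into a core and a few outliers, most of whose sums are unique, and count the two parts separately. Put $N_*=m_*^{s-t_*}n^{t_*}/s!$, and note that $m_*\ge a^{3/2}$.

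### 5.1 The lower bound

For $t\le a$ we have $at/2\le\kappa(t)\le at$. For $t<a$, adding or removing one element in an optimal split gives
$$a-t\le\kappa(t+1)-\kappa(t)\le a.\tag{8}$$
In particular $t_*=o(a)$ and $at_*\ge\kappa(t_*)\ge m-m_*-a$.

We adapt Morris's construction. Let $(i,j)$ attain $\kappa(t_*)$. Choose $a-i$ elements of $A$ from $[\lfloor am_*/s\rfloor]$ and $b-j$ elements of $B$ from $[\lfloor bm_*/s\rfloor]$. Choose the other elements arbitrarily. Then $|A+B|\le m_*+\kappa(t_*)\le m$, and each pair arises at most $\binom ai\binom bj=e^{o(a)}$ times. Stirling's formula gives $N\ge e^{-o(a)}N_*$.

### 5.2 Almost all pairs are regular

Apply Lemma 5 with $(r,r',u)=(a,b,m)$. Call a pair *$\theta$-regular* if:

* **(R1)** $|A\setminus U_1|+|B\setminus U_2|\le\theta a$ for some $U_1,U_2\in\mathcal U$;
* **(R2)** any two of the $s$ sets $x+B$ $(x\in A)$ and $A+y$ $(y\in B)$ share at most $\theta a$ points.

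Fix $\theta>0$, and take $\varepsilon$ in Lemma 5 correspondingly small. By the last hypothesis of Theorem 2, there are at most $n^{m/a}e^{o(a\log a)}$ pairs $(C_1,C_2)$. Furthermore,
$$\log\frac{n^{m/a}m^s/s!}{N_*}\le\Big(\frac{m_*}a+1\Big)\log n+s\log\frac m{m_*}+t_*\log m_*=o(a\log a).$$
Here we used $\log n\le\Lambda+\log m$, $m_*\Lambda/a\le s$ and $m/m_*=a^{o(1)}$. It therefore suffices to show that each $(C_1,C_2)$ is assigned at most $a^{-\Omega(a)}m^s/s!$ irregular pairs.

If (R1) fails, then some $|C_i|\le ma^{-1/4}$, and the bound follows.

If (R2) fails, then one of $A\cap(B+g)$, $A\cap(A+g)$, $B\cap(B+g)$ has at least $j=\lceil\theta a\rceil$ elements, where $g>0$ in the last two cases. Delete $j$ such elements. They can be recovered from $g$, the other elements and $O(a)$ bits: scan the relevant set in increasing order, recording for each $x$ whether $x+g$ was deleted. So the number of these pairs is at most
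$$e^{O(a)}\binom{4m}{s-j}\le e^{O(a)}(s/m)^jm^s/s!\le a^{-\Omega(a)}m^s/s!.$$

Thus all but an $e^{-a}$ proportion of $\mathcal F$ is $\theta$-regular. This remains true if $\theta\to0$ slowly enough. Fix such a $\theta$, with $\theta^3\ge\sqrt m/a$, and consider only regular pairs.

### 5.3 Removing the outliers

Regard a pair as the disjoint union $V=A\sqcup B$, and put $\mathrm{ex}(V)=|A||B|-|A+B|$. Then
$$c_V(x)=\mathrm{ex}(V)-\mathrm{ex}(V\setminus\{x\})$$
is the number of sums involving $x$ that have another representation.

Let $\beta=1/24$. Choose a *core* $V_1=A_1\sqcup B_1\subset V$ maximizing $\mathrm{ex}(V_1)-\beta a|V_1|$. Put
$$T=V\setminus V_1,\quad t=|T|,\quad M=|A_1+B_1|,\quad W=\mathrm{ex}(V)-\mathrm{ex}(V_1).$$
Maximality gives
$$c_{V_1}(x)\ge\beta a\quad(x\in V_1),\qquad \mathrm{ex}(V_1\cup T')-\mathrm{ex}(V_1)\le\beta a|T'|\quad(T'\subset T).\tag{9}$$
Now $at/2\le ab-|A_1||B_1|\le m-M+W$ and $W\le\beta at$. Hence
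$$t\le3m/a=o(a),\qquad\kappa(t)\le m-M+W.\tag{10}$$
Call $(|A_1|,|B_1|,M,W)$ the *type* of the pair. There are $a^{O(1)}$ types.

**Lemma 11.** *Given the type and the core, there are at most $(O(n))^te^{-3\Lambda W/a}/t!$ possibilities for $T$.*

*Proof.* Let $T'\subset T$. Consider a sum with at least two representations in $V_1\cup T'$, of which $j$ involve $T'$. It contributes at most $2j$ to $\sum_{x\in T'}c_{V_1\cup T'}(x)$, and at least $j/2$ to $\mathrm{ex}(V_1\cup T')-\mathrm{ex}(V_1)$. By (9), at least half of the $x\in T'$ therefore have $c_{V_1\cup T'}(x)\le8\beta a=a/3$.

Remove such elements one at a time and reverse the order. This gives at least $t!/2^t$ orderings of $T$ in which each element has $c(x)\le a/3$ when it is inserted. These values $c(x)$ sum to $W$.

Given the preceding elements, double counting shows that the values $c(x)$ of the at most $2n$ candidates sum to at most $sm$. By convexity,
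$$\sum_{x:\,c(x)\le a/3}e^{3\Lambda c(x)/a}\le2n+3e^\Lambda sm/a=O(n).$$
So there are at most $(O(n))^te^{-3\Lambda W/a}$ such sequences in all. ∎

### 5.4 Counting the cores

Put $A'=A_1\cap U_1$ and $B'=B_1\cap U_2$. Let $Y$ be the rest of the core, and let $k=|Y|\le\theta a$.

**Lemma 12.** *Given $A'$, $B'$, $k$ and $M$, there are at most $e^{o(a+M\Lambda/a)}M^k/k!$ possibilities for $Y$.*

*Proof.* For $x\in Y$, let $\Gamma_x$ be $x+B'$ or $A'+x$, according to the side of $x$. For $Z\subset Y$, let $S(Z)$ be the sumset of the pair obtained by adding $Z$ to $(A',B')$. Define
$$f_x(Z)=|\Gamma_x\cap S(Z\setminus\{x\})|,\qquad\mu_x(\rho)=\mathbb Ef_x(Y_\rho).$$
By (9), $\mu_x(1)\ge\beta a-k\ge\beta a/2$. Let $\rho_x\in[0,1]$ be least with $\mu_x(\rho_x)\ge\beta a/2$.

Order $Y$ by independent uniform arrival times in $[0,1]$, and let $Z_x$ be the set of predecessors of $x$. The sets $\Gamma_x\setminus S(Z_x)$ are disjoint subsets of $A_1+B_1$. The one belonging to $x$ has expected size at least $\rho_x(|\Gamma_x|-\beta a/2)\ge\rho_xa/2$. Hence
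$$\sum_x\rho_x\le2M/a.\tag{11}$$

Let $\eta=\theta^{1/3}$, and call $x$ *free* if $f_x(Z_x)<\eta^2\beta a/4$. We claim that $x$ is free with probability at most $2\eta\rho_x$. If $\rho_x=0$ it is never free, so assume $\rho_x>0$.

A representation of a sum uses at most two elements of $Y$. Therefore $\mu_x(\eta\rho_x)\ge\eta^2\beta a/2$. For the same reason, the differences $f_x(Z)-f_x(Z\setminus\{z\})$ sum over $z$ to at most $2f_x(Z)$. Each difference is at most $\theta a$, by (R2). The Efron–Stein inequality gives
$$\operatorname{Var}f_x(Y_\rho)\le\mathbb E\sum_z\big(f_x(Y_\rho)-f_x(Y_\rho\setminus\{z\})\big)^2\le2\theta a\,\mu_x(\rho).$$
By Chebyshev's inequality, $f_x(Y_{\eta\rho_x})<\eta^2\beta a/4$ has probability at most $16\theta/(\beta\eta^2)\le1/2$.

If $\rho\ge j\eta\rho_x$, then $Y_\rho$ stochastically contains the union of $j$ independent copies of $Y_{\eta\rho_x}$. As $f_x$ is increasing, $x$ is free with probability at most $2^{-j}$ given arrival time $\rho$. Integrating over $\rho$ proves the claim.

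By (11) and Markov's inequality, at least half of the $k!$ orderings of $Y$ have at most $8\eta M/a$ free elements. A free element has at most $2n$ possible values. Given its predecessors, any other element has $O(M/\eta^2)$ possible values, by double counting. So the number of sets $Y$ is at most
$$\frac2{k!}\big(O(M/\eta^2)\big)^k(2n/M)^{8\eta M/a}.$$
Finally, $k\log(1/\eta)=o(a)$ and $M\log(2n/M)\le M\Lambda+m$. ∎

Next apply Lemma 7 to $(A',B')$. Let $h=|R|+|R'|=O(\sqrt M/\theta)$. Since $R\subset U_1$ and $R'\subset U_2$, the number of possibilities for $(R,R',U,C,F)$ is at most
$$e^{o(a)}(8m)^h/h!=e^{o(a)}M^h/h!.$$
Here we used $\sqrt M\log(8m/M)=O(\sqrt m)$.

It remains to choose $A'\setminus R\subset U$ and $B'\setminus R'\subset C$. Their sizes are $a_0=a-o(a)$ and $b_0=b-o(a)$, so there are at most $|U|^{a_0}|C|^{b_0}/(a_0!\,b_0!)$ choices. Note that $a_0+b_0+h+k+t=s$, and that these sizes have $a^{O(1)}$ possible values.

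Multiplying our bounds and using Stirling's formula, the number of regular pairs of a given type is at most
$$\frac{M^{s-t}n^t}{s!}\exp\Big(-\frac{3\Lambda W}a+o\Big(a+\frac{M\Lambda}a\Big)\Big)\tag{12}$$
times the largest possible value of
$$\Psi=\Big(\frac{s|U|}{aM}\Big)^{a_0}\Big(\frac{s|C|}{bM}\Big)^{b_0}.$$

Recall that $|U|,|C|\le2M$. If either is below a sufficiently small constant times $M$, then $\Psi\le e^{-a}$. Otherwise (2) holds, and concavity of the logarithm gives $\Psi\le e^{o(a)}$. So (12) bounds the number of regular pairs of the given type.

For fixed $\gamma>0$, strict concavity gives $\Psi\le e^{-\Omega(a)}$ unless $|U|$ and $|C|$ are within $\gamma M$ of $aM/s$ and $bM/s$ respectively. Fix $\varepsilon>0$, take $\gamma$ sufficiently small, and suppose they are this close. Lemma 4 applies with $\ell=aM/s$, because $\tau\le M-|C|$. After trimming, it gives progressions of the required lengths that contain all but an $\varepsilon a/(4s)$ fraction of $U$ and of $C$.

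Now apply Hoeffding's inequality, with a union bound over the at most $n^3$ progressions in $[n]$. All but an $e^{-\Omega(a)}$ proportion of the choices of $A'\setminus R$ and $B'\setminus R'$ make $(A,B)$ both $(M,\varepsilon)$-structured and $(M,\varepsilon)$-spread, whatever the other $o(a)$ elements are. Thus the number of pairs lacking either property is at most $e^{-\Omega(a)}$ times (12).

### 5.5 Comparing the types

Put $x=M/m_*$. By (10), $\kappa(t)-\kappa(t_*)\le m_*-M+W+a$. So (8) gives
$$a(t-t_*)\le m_*-M+W+o(m_*+M+W).$$
If $m_*<m$, then $\Lambda>as/m\to\infty$ and $m/m_*\le\Lambda$. In all cases, therefore, $\log(n/m_*)=(1+o(1))\Lambda-\log4$.

Dividing (12) by $N_*$ and using $m_*\Lambda/a\le s$, we find that the logarithm of the ratio is at most
$$(s-t)\log x+\frac{m_*\Lambda}a(1-x)+o\big(s(1+x)\big).$$
Either $m_*\Lambda/a=s$, or $m_*=m$ and $x\le1$. In both cases this expression is at most
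$$s\big[(1-o(1))\log x+1-x+o(1+x)\big].$$

The function $\log x+1-x$ has its unique maximum, zero, at $x=1$. Summing over types gives $N\le e^{o(a)}N_*$, which matches §5.1. It also shows that the types with $|x-1|>\varepsilon$ form an $e^{-\Omega(a)}$ proportion of $\mathcal F$.

For the other types, §5.4 shows that all pairs, apart from an $e^{-\Omega(a)}$ proportion of $\mathcal F$, are $(M,\varepsilon)$-structured and $(M,\varepsilon)$-spread. Such pairs are $(m_*,O(\varepsilon))$-spread. Trimming $O(\varepsilon m_*)$ terms from each progression loses $O(\varepsilon a)$ elements, so they are also $(m_*,O(\varepsilon))$-structured. Rescaling $\varepsilon$ completes the proof. ∎
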